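# A short proof of the stability of the catenoid in 4 spatial dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Tang's theorem that the catenoid in $\mathbb R^{1+5}$ is asymptotically stable under the hyperbolic vanishing mean curvature equation, in codimension one, modulo translations and boosts, and without symmetry. The final rest frame is found by shooting, together with the unstable parameter. All decay then comes from one estimate for one stationary linear operator, and this estimate may lose derivatives. The rates $\tau^{-2+\kappa}$ for the perturbation and $\tau^{-9/4+\kappa}$ for the parameter derivatives improve to $\tau^{-2}$ and $\tau^{-5/2}$.

## 1. Introduction

A timelike hypersurface $\Phi:\mathcal M\hookrightarrow(\mathbb R^{1+5},\eta)$ solves the hyperbolic vanishing mean curvature (HVMC) equation if
$$\Box_{\Phi^*\eta}\Phi=0.\tag{1.1}$$
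One stationary solution is $\mathcal C=\mathbb R\times\underline{\mathcal C}$, where $\underline{\mathcal C}\subset\mathbb R^5$ is the Riemannian catenoid. Tang [T] proved the following result.

**Theorem 1.1** (A rough version). *After a correction in one fixed direction, every small, smooth, compactly supported perturbation of the data of $\mathcal C$ produces a future global solution of (1.1). It converges at an inverse polynomial rate to a boosted and translated catenoid.*

The precise version is Theorem 5.3. Its proof uses nothing from earlier papers on this problem. The outside inputs are textbook facts: local theory for quasilinear waves, elliptic and Sobolev estimates, elementary spectral theory, conformal invariance of the wave equation, and Brouwer degree.

### 1.1. Overall scheme and comparison with [T]

1. *The frame is an unknown.* We write the solution as a normal graph over a fixed catenoid in a new inertial frame. The eight parameters of the frame and the unstable parameter are chosen in one topological argument. The price is an explicit $r^{-2}$ tail in the data.

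2. *Modulation is an explicit ODE.* The center of the catenoid is driven by a linear functional of the perturbation. This turns each zero mode into a damped oscillator.

3. *Local decay is inherited from flat space.* A crude resolvent bound and one algebraic identity transfer the local decay rate $t^{-5/2}$ from $\mathbb R^{1+4}$ to the catenoid.

4. *The nonlinearity is estimated in absolute value.* It is cubic, apart from terms with an $r^{-4}$ coefficient. Lost derivatives are recovered by interpolating with an ordinary energy estimate.

The proof in [T] uses integrated local energy decay on a moving background, two $r^p$ hierarchies, the commutator $r^{3/2}\partial_r$, a modified profile, smoothed orthogonality conditions, the null condition and a hyperboloidal local theory. None of these is needed here. The hyperboloidal foliation enters only when we restate the result in the form given in [T].

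### 1.2. Prior works

Brendle [Br] and Lindblad [Li] proved stability of the plane. The catenoid was studied under symmetry by Krieger–Lindblad [KL] and Donninger–Krieger–Szeftel–Wong [DKSW]. The latter paper uses normal graphs and shoots for the unstable mode. Without symmetry, dimensions $n\ge5$ are due to Lührmann–Oh–Shahshahani [LOS], $n=3$ to Oh–Shahshahani [OS], and $n=4$ to Tang [T]. We know of no other proof for $n=4$. The spectral facts in Lemma 3.1 appear in [TZ, T].

Several ideas below come from elsewhere.

- Treating the final state as an unknown, and changing the gauge by finite rank terms, is in the spirit of Hintz–Vasy [HV]. See also [Hi] for waves with zero energy bound states. The modulation equations of [LOS] contain a different damping term.
- Shooting in several parameters is used as in Côte–Martel–Merle [CMM].
- Combining decay estimates that lose derivatives with energy estimates goes back to Klainerman [Kl]. Gluing local decay to flat decay is the method of Shibata–Tsutsumi [ST]. Lemma 6.1 is in the style of John [Jo].
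- Identity (6.8) is a differentiated form of Vodev's resolvent identity [V], which Christiansen–Datchev [CD] use for low energy expansions.
- The multipliers in Lemma 3.2 are of the kinds used by Blue–Soffer [BS] and Datchev [Da].

### 1.3. Outline of this paper

Sections 2 and 3 describe the geometry and the stability operator. Section 4 introduces the frame and the modulation equation. Section 5 proves the theorem assuming one linear estimate, and Section 6 proves that estimate.

## 2. Setup of the problem

### 2.1. Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\langle f,g\rangle$ for the $L^2$ pairing. A dot denotes a time derivative and $\nabla$ a spatial covariant derivative. We set $f[t]=(f(t),\dot f(t))$ and use the pointwise quantities
$$|f|_k=\sum_{i\le k}|\nabla^if|,\qquad [f]_k=|f|_k+|\dot f|_k .$$
Vectors in $\mathbb R^4$ are identified with *horizontal* vectors in $\mathbb R^4\times\{0\}\subset\mathbb R^5$.

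With $r\ge1$ the radius defined below, the symbol norms are $\|f\|_{S^{-j}_k}=\max_{i\le k}\sup r^{j+i}|\nabla^if|$. Put $S^{-j}=\bigcap_kS^{-j}_k$ and $\mathcal S_k=S_k^{-2}\times S_k^{-3}$. For $t\geq 0$ our weights are
$$W=\langle t+r\rangle^{-3/2}\langle t-r\rangle^{-1/2},\qquad W_1=\langle t+r\rangle^{-3/2}\langle t-r\rangle^{-1}.$$
Since $\langle t\rangle\lesssim r\langle t-r\rangle$,
$$W\lesssim\min\big(\langle t\rangle^{-3/2},\,r^{1/2}\langle t\rangle^{-2}\big),\qquad W_1\lesssim\min\big(W,\,r\langle t\rangle^{-5/2}\big).\tag{2.1}$$

### 2.2. The Riemannian catenoid

For $(s,\omega)\in\mathbb R\times\mathbb S^3$, parametrize $\underline{\mathcal C}$ by $F=(r(s)\omega,Z(s))$, where
$$r''=3r^{-7},\quad r'^2=1-r^{-6},\quad Z'=r^{-3},\quad r(0)=1,\quad Z(0)=0 .$$
Then $r\simeq\langle s\rangle$, and $Z$ has finite limits $\pm S$. The metric is $ds^2+r^2d\omega^2$. On either end, in the coordinates $x=r\omega$, it differs from the Euclidean metric by a symbol of order $-6$. The unit normal is
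$$\nu=(e,-r'),\qquad e=(e_1,\dots,e_4)=r^{-3}\omega ,$$
and the principal curvatures are $r^{-4}(-3,1,1,1)$. The stability operator is $L=\Delta+12r^{-8}$.

Let $d$ be the signed distance to $\underline{\mathcal C}$, so that $d(F+h\nu)=h$ and $\nabla d=\nu$ on a tube of fixed width. If $y$ lies in a thinner tube and $h$ is horizontal with $|h|\ll\langle y\rangle$, then
$$|d(y+h)-d(y)|+|\nabla d(y+h)-\nabla d(y)|\lesssim|h|\langle y\rangle^{-3}.\tag{2.2}$$

For $v\in\mathbb R^4$ with $|v|<1$, let $A_v=I+O(|v|^2)$ be the dilation by $(1-|v|^2)^{-1/2}$ in the direction of $v$. The boosted and translated catenoid with *axis* $\{(t,a+tv)\}$ is the zero set of
$$(t,y)\mapsto d\big(A_v(y-a-tv)\big).\tag{2.3}$$
This is $d$ evaluated in a rest frame of the axis. Since $d$ is $O(4)$ invariant, (2.3) depends only on the axis, and not on the inertial coordinates used on $\mathbb R^{1+4}$. Its Minkowski gradient is the unit normal.

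### 2.3. Foliation, profile and gauge

These objects are those of [T]. Write $X=(X^0,X',X^5)$ for the original coordinates. Fix a large $R_f$ and a smoothed maximum $\mathfrak{max}$, equal to $\max$ outside a thin neighborhood of the diagonal. Let $\xi(\tau),\ell(\tau)\in\mathbb R^4$ be curves with $\ell,\dot\ell,\dot\xi$ small, and put $\gamma=(1-|\ell|^2)^{-1/2}$. Define
$$\boldsymbol\Sigma_\tau=\{X^0=\tau-\gamma R_f+\mathfrak{max}(\gamma R_f,\varrho)\},\qquad \varrho=\langle X'-\xi+\gamma R_f\ell\rangle .$$
The expression for $X^0$ has $\tau$ derivative close to $1$. So the leaves with $\tau\ge0$ foliate the future $\mathcal R$ of $\boldsymbol\Sigma_0$.

Let $\mathcal C_\tau$ be the catenoid whose axis passes through $(\tau,\xi(\tau))$ with velocity $\ell(\tau)$. Let $d_\tau$ be its defining function (2.3) and $n_\tau$ its unit normal. The *profile* is the union of the sets $\Sigma_\tau=\mathcal C_\tau\cap\boldsymbol\Sigma_\tau$.

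The *gauge* $N$ is parallel to the spatial part of $n_\tau$ for $\varrho\le\frac58R_f$. For $\varrho\ge\frac78R_f$ it is parallel to $\pm\partial_{X^5}$, oriented like $n_\tau$. A fixed cutoff interpolates between these directions, and $N$ is normalized by $\eta(N,n_\tau)=1$.

Short segments $p+hN(p)$ with $p\in\Sigma_\tau$ stay in $\boldsymbol\Sigma_\tau$. After forgetting $X^0$ and translating by $-\xi$, the pair $(\Sigma_\tau,N)$ is $C^1$ close to the fixed pair with $\ell=0$. Hence $(p,h)$ are coordinates on a neighborhood of $\Sigma_\tau$ in $\boldsymbol\Sigma_\tau$ whose width is uniform in $\tau$.

### 2.4. The equation for a normal graph

The graph $(t,F+u\nu)$ has area density
$$\mathcal L=(1-3r^{-4}u)(1+r^{-4}u)^3\sqrt{1-\dot u^2+|du|^2_{g_u}},$$
where $g_u=(1-3r^{-4}u)^2ds^2+(1+r^{-4}u)^2r^2d\omega^2$. The factor in front of the root is $1-6r^{-8}u^2+O(r^{-12}u^3)$. For small $u$, (1.1) is equivalent to the Euler–Lagrange equation of $\mathcal L$. Solved for $\ddot u$, it reads
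$$\ddot u-Lu=\mathcal N(u,\dot u),\qquad \mathcal N=r^{-4}\mathcal N_2+\mathcal N_3 .\tag{2.4}$$
Here $\mathcal N_i$ is a smooth function of the base point and of $(\nabla^{\le2}u,\nabla^{\le1}\dot u)$. It has bounded derivatives and vanishes to order $i$ at $u=\dot u=0$. The term $\mathcal N_3$ is the nonlinearity of $\sqrt{1-\dot u^2+|\nabla u|^2}$, so it involves only derivatives of $u$. By time reversal, $\mathcal N$ is even in $\dot u$.

We use the standard local theory for (2.4); see [Hö, Chapter VI]. Small smooth data have a smooth local solution. It is unique in domains of dependence, has propagation speed at most $2$, depends continuously on the data, and continues as long as $[u]_3$ stays small. For large $M$, data of size $\epsilon\ll1$ in $H^M\times H^{M-1}$ remain of size $O(\epsilon)$ for $|t|\le1$. Our solutions will be explicit outside a compact set at each time.

## 3. Analysis on the Riemannian catenoid

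On spherical harmonics of degree $l$,
$$-r^{3/2}Lr^{-3/2}=-\partial_s^2+V_l,\qquad V_l=\big(l(l+2)+\tfrac34\big)r^{-2}-\tfrac{33}4r^{-8}.\tag{3.1}$$
Direct substitution gives the solution $r^{-3}$ of $Lf=0$ for $l=1$, and the solutions $r'$ and $r^{-2}-Zr'$ for $l=0$.

**Lemma 3.1.** *The operator $L$ has a simple positive eigenvalue $\mu^2$, with $\mu>0$. Its normalized eigenfunction $\varphi_\mu$ is radial and decays exponentially with all derivatives, and $L\le0$ on $\varphi_\mu^\perp$. Every solution of $Lf=0$ tending to zero at both ends is a combination of $e_1,\dots,e_4$.*

*Proof.* A Schrödinger operator with a positive zero energy solution is nonnegative. The solution $r^{-3}$ therefore gives $-L\ge0$ for $l\ge1$. The solution $r'$ gives $-L\geq0$ on radial functions vanishing at $s=0$, a subspace of codimension one in the radial form domain. The solution $r^{-2}-Zr'$ has two zeros, so $-L$ is not nonnegative. As $V_0\to0$, the claims about $\varphi_\mu$ follow.

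For the last claim, consider each mode. The two radial solutions have limits $(-1,1)$ and $(-S,-S)$ at the two ends, so no nonzero combination decays at both. For $l\ge1$ write $f=r^{-3}g$, so that
$$(r^{-3}g')'=(l(l+2)-3)\,r^{-5}g .$$
If $g$ is not constant, then after changing the signs of $g$ and $s$ we have $g,g'>0$ somewhere. From there on $g'\gtrsim r^3$, and $f$ is unbounded. Thus $g$ is constant, and it vanishes unless $l=1$. ∎

**Lemma 3.2.** *Let $z_0>0$. If $|z|\ge z_0$ and $0<\operatorname{Re}z\le z_0/2$, then*
$$\|r^{-3/2}(z^2-L)^{-1}f\|_{L^2}\lesssim_{z_0}\langle z\rangle^2\|r^{3/2}f\|_{L^2}.$$

*Proof.* Write $-z^2=E+i\theta$, so that $E\ge z_0^2/2$ and $\theta\ne0$. By (3.1) we must estimate, uniformly in $l$, the solution $w\in H^2(\mathbb R)$ of
$$-w''+(V_l-E)w=h,\qquad h=g+i\theta w .$$
Pairing with $\bar w$ gives $|\theta|\|w\|^2\le\int|gw|$ and $\|w'\|^2\le(E+9)\|w\|^2+\int|gw|$. Therefore
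$$\int|h|(|w|+|w'|)\lesssim\langle z\rangle^2\int|g|(|w|+|w'|).$$
By Cauchy–Schwarz it suffices to prove
$$\int\langle s\rangle^{-3}(|w|^2+|w'|^2)\lesssim\int|h|(|w|+|w'|).\tag{3.2}$$

For large $l$, take $p=\arctan s$ in the identity
$$\operatorname{Re}\int h\,(2p\bar w'+p'\bar w)=\int2p'|w'|^2+\big(-pV_l'-\tfrac12p'''\big)|w|^2 .$$
We have $-\frac12p'''=(1-3s^2)\langle s\rangle^{-6}$, which is positive for $|s|\le\frac12$. For large $l$ we also have $-pV_l'\ge l^2pr'r^{-3}\ge0$, and this is $\gtrsim l^2\langle s\rangle^{-3}$ for $|s|\ge\frac12$. This proves (3.2) for large $l$.

For each of the finitely many other $l$, take $p=\exp(\Lambda\arctan s)$ in
$$2\operatorname{Re}\int h\,p\bar w'=\int p'(|w'|^2+E|w|^2)+2\operatorname{Re}\int pV_lw\bar w' .$$
Here $p'=\Lambda p\langle s\rangle^{-2}$ and $|V_l|\lesssim\langle s\rangle^{-2}$. A large $\Lambda$, depending on $l$ and $z_0$, absorbs the last term. ∎

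## 4. Derivation of the equations

### 4.1. Exact catenoids as graphs

For $(a,A)$ near $(0,I)$ in $\mathbb R^4\times GL(4)$, define the small function $U(a,A)$ on $\underline{\mathcal C}$ by $d(A(F+U\nu-a))=0$. On an end, with $Q=S-|Z|\in S^{-2}$, this equation is
$$\sqrt{1-r^{-6}}\;U=Q\big(A(x+Ue-a)\big)-Q(x).$$
For large $r$ it is solvable by contraction, even if only $|a|\le r/2$. Under implicit differentiation, each derivative in $x$ or $a$ gains $r^{-1}$, and derivatives in $A$ cost nothing. So, uniformly for small $a$,
$$\partial_a^j\partial_A^iU\in S^{-2-j}.\tag{4.1}$$
The functions $U_a=U(a,I)$ are static solutions of (2.4), with $U_0=0$ and $\partial_aU_a|_{a=0}=e$. The function $U(a+tv,A_v)$ is also a solution.

### 4.2. The unknown frame

Fix $\zeta_0,\zeta_1\in C_c^\infty(\underline{\mathcal C})$. Let $\psi_0,\psi_1$ be smooth, supported in $\{r\le R_f\}$, and of size at most $\epsilon$ in $H^M\times H^{M-1}$. We consider the data
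$$\Phi|_{X^0=0}=\big(0,F+(\psi_0+b\zeta_0)\nu\big),\qquad\partial_{X^0}\Phi|_{X^0=0}=\big(1,(\psi_1+b\zeta_1)\nu\big).\tag{4.2}$$
Put $\delta=D\epsilon$. The constant $D$ will be chosen large, and then $\epsilon$ small, so that in particular $\delta^2\le\epsilon^{3/2}$. Until $D$ is fixed, implicit constants do not depend on it. The shooting parameters are
$$|b|\le2\epsilon,\qquad|a_0|\le4\delta,\qquad|v_0|\le\delta,\qquad a_0,v_0\in\mathbb R^4.\tag{4.3}$$
Let $(t,y)$ be the inertial coordinates, obtained by a boost and a translation, in which the event $X=0$ is $(0,a_0)$ and the axis of $\mathcal C$ is $\{(t,a_0+tv_0)\}$.

In the original frame, (4.2) has a solution $u^0$ for $|X^0|\le1$. It is $O(\epsilon)$ in $C^{M-3}$ and is supported in $\{r< R_1\}$ for a fixed large $R_1$. Extend it by zero to $\{r\ge R_1+2|X^0|\}$. The resulting hypersurface covers the slice $\{t=0\}$ and the wedges between $\{t=0\}$ and $\{X^0=0\}$.

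Write it in the new frame as $y=F+u\nu$, and continue $u$ to $t>0$ by (2.4). By uniqueness the two pieces fit together into a solution with data (4.2). By finite speed of propagation,
$$u=U(a_0+tv_0,A_{v_0})\qquad\text{for }r\ge R_1+1+2t.\tag{4.4}$$

### 4.3. The modulation equation

Choose $Z_j$, equal to $\omega_j$ times a radial bump supported in $\{r<2\}$, with $\langle e_i,Z_j\rangle=\delta_{ij}$. Put $\Pi f=\sum_j\langle f,Z_j\rangle e_j$. Then $\Pi^2=\Pi$, $L\Pi=0$, and $\Pi$ annihilates radial functions.

Given $u$, define $a(t)\in\mathbb R^4$ and $\phi$ by
$$\phi=u-U_{a(t)},\qquad \ddot a_j=\langle\phi+\dot\phi,Z_j\rangle,\qquad a(0)=a_0,\quad\dot a(0)=v_0 .\tag{4.5}$$
This is a smooth ODE for $a$. Abbreviate $U=U_{a(t)}$. Since $-LU=\mathcal N(U,0)$ and $\ddot a\cdot e=(1+\partial_t)\Pi\phi$, equation (2.4) becomes
$$P\phi=f,\qquad P=\partial_t^2-L+(1+\partial_t)\Pi,\tag{4.6}$$
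where
$$f=\big(\mathcal N(u,\dot u)-\mathcal N(U,\dot U)\big)+\big(\mathcal N(U,\dot U)-\mathcal N(U,0)\big)-\big(\ddot U-\ddot a\cdot e\big).\tag{4.7}$$
On the span of the zero modes, $P$ acts as $\partial_t^2+\partial_t+1$. The unstable coefficient satisfies
$$\alpha:=\langle\mu\phi+\dot\phi,\varphi_\mu\rangle,\qquad\dot\alpha=\mu\alpha+\langle f,\varphi_\mu\rangle.\tag{4.8}$$

**Lemma 4.1.** *In $\mathcal S_{M-6}$ we have $\phi[0]=(\psi_0+b\zeta_0,\psi_1+b\zeta_1)+O(\delta^2)$.*

*Proof.* Let $u^*=U(a_0+tv_0,A_{v_0})$. By (4.1) and $A_{v_0}=I+O(\delta^2)$, the data of $u^*$ and $U_{a(t)}$ differ by $O(\delta^2)$ in every $\mathcal S_k$.

It remains to bound $u-u^*-u^0$ near $t=0$, where it is supported in a fixed compact set. Replace $u^0$ by $\lambda u^0/\epsilon$ with $|\lambda|\le\epsilon$. By the implicit function theorem, the graph function in the new frame is bounded in $C^{M-3}$, jointly in the spacetime point and $(\lambda,a_0,v_0)$. The difference in question vanishes when $\lambda=0$, and also when $a_0=v_0=0$. It is therefore $O(\epsilon\delta)$ in $C^{M-5}$. ∎

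## 5. Bootstrap assumptions and the main theorem

### 5.1. Bootstrap assumption list

Let $m$ be the absolute constant in Proposition 5.1 below, and set
$$k_0=9m+26,\qquad J=2k_0-4,\qquad M=J+6 .$$
Define
$$\mathsf E(t)=\|u\|_{L^\infty}+\sum_{1\le i+j\le J}\|\nabla^i\partial_t^ju\|_{L^2},$$
$$\Xi(t)=\Big(\frac{(1+t)^2\alpha}{\epsilon},\ \frac{(1+t)^{1/2}a}{4\delta},\ \frac{(1+t)^{3/2}\dot a}{\delta}\Big).$$
Let $\mathcal B\subset\mathbb R\times\mathbb R^4\times\mathbb R^4$ be the product of the closed unit balls. The trapping assumption is
$$\Xi(t)\in\mathcal B,\tag{5.1}$$
and the bootstrap assumptions are
$$[\phi]_{k_0}\le\delta W,\qquad\mathsf E\le\delta^{1/2}.\tag{5.2}$$

### 5.2. Improving the bootstrap assumptions

All the decay comes from the following estimate, proved in Section 6.

**Proposition 5.1.** *There is an absolute integer $m$ with the following property. Let $k\ge0$ and $2\le\beta\le\frac52$. Let $\phi$ be a smooth solution of $P\phi=f$ on $[0,T]$ with*
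$$\|\phi[0]\|_{\mathcal S_{k+m}}\le1,\qquad|f|_{k+m}\le r^{-4}\langle t\rangle^{-\beta}+W^{8/3},\qquad|\langle\mu\phi+\dot\phi,\varphi_\mu\rangle|\le\langle t\rangle^{-2}.$$
*Assume also that the first two bounds hold at every order with some finite constant. Then, with constants depending only on $k$,*
$$[\phi]_k\lesssim W,\qquad|\langle\phi+\dot\phi,Z_j\rangle|\lesssim\langle t\rangle^{-\beta}.$$

In our application the qualitative assumption follows from (4.1), (4.4) and (4.7).

**Proposition 5.2.** *If (5.1) and (5.2) hold on $[0,T]$, then on $[0,T]$*
$$\mathsf E\lesssim\delta,\qquad[\phi]_{k_0}\lesssim\epsilon W,\qquad|\ddot a|\lesssim\epsilon\langle t\rangle^{-5/2},\qquad|\dot\alpha-\mu\alpha|\lesssim\delta^2\langle t\rangle^{-5/2},$$
*with constants independent of $D$ and $T$.*

We first deduce the theorem, and then prove Proposition 5.2 in Section 5.4.

### 5.3. Precise statement of the main theorem and its proof

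**Theorem 5.3.** *Fix a large $R_f$, and fix $\zeta_0,\zeta_1\in C_c^\infty(\underline{\mathcal C})$ with $\langle\mu\zeta_0+\zeta_1,\varphi_\mu\rangle\ne0$. Let $\psi_0,\psi_1$ be smooth and supported in $\{r\le R_f\}$, with*
$$\|\psi_0\|_{H^M}+\|\psi_1\|_{H^{M-1}}\le\epsilon$$
*and $\epsilon$ sufficiently small. Then there is $b=O(\epsilon)$ such that (1.1) has a smooth embedded solution $\mathcal M$ with data (4.2), defined for all $X^0\ge0$.*

*There are also curves $\xi,\ell$ with $\xi(0)=\ell(0)=0$, and a function $\psi$, such that*
$$\textstyle\bigcup_{\tau\ge0}\Sigma_\tau\ni p\mapsto p+\psi(p)N(p)$$
*parametrizes $\mathcal M\cap\mathcal R$. They satisfy*
$$\dot\xi=\ell,\qquad|\ell|\lesssim\epsilon,\qquad|\dot\ell|\lesssim\epsilon\langle\tau\rangle^{-5/2},\qquad\|\psi\|_{L^\infty(\Sigma_\tau)}\lesssim\epsilon\langle\tau\rangle^{-2}.$$

*Remark 5.4.* The main theorem of [T] follows by taking $\zeta_0$ to be a cutoff of $\varphi_\mu$ and $\zeta_1=\mu\zeta_0$. Our $b$ is $\epsilon b$ there. The additional codimension one condition in [T] only normalizes $b$, and we do not need it.

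The velocity correction is printed in [T] with a minus sign. That is the sign for the momentum variable of [T], which is approximately a negative multiple of $\partial_t\psi$. The proof there shoots along the growing mode, and we read the statement accordingly. With $\zeta_1=-\mu\zeta_0$, the parameter $b$ would not move the unstable coefficient.

*Proof.* We rescale $(\zeta_0,\zeta_1)$, shift $b$ by $O(\epsilon)$, and enlarge $\epsilon$ by a constant factor to arrange
$$\langle\mu\zeta_0+\zeta_1,\varphi_\mu\rangle=1,\qquad\langle\mu\psi_0+\psi_1,\varphi_\mu\rangle=0 .$$
Parametrize (4.3) by $(b,a_0,v_0)=(2\epsilon q_0,4\delta q_1,\delta q_2)$ with $q\in\mathcal B$. By Lemma 4.1,
$$\Xi(0)=\big(2q_0+O(\epsilon^{1/2}),\,q_1,\,q_2\big).\tag{5.3}$$

*Step 1: Only (5.1) can fail.* For large $D$, Lemma 4.1 gives (5.2) strictly at $t=0$, and Proposition 5.2 improves (5.2). The norms involved are continuous in $t$ by (4.4). So the solution continues, with the bounds of Proposition 5.2, as long as (5.1) holds.

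*Step 2: Every exit is transversal.* Suppose that (5.1) holds up to time $t$, and that a component of $\Xi=(\Xi_0,\Xi_1,\Xi_2)$ has length one at that time. According to which component it is, we have
$$\frac{d|\Xi_0|}{dt}\ge\mu-\frac{C\delta^2}\epsilon,\qquad\frac{d|\Xi_1|}{dt}\ge\frac{\frac12-\frac14}{1+t},\qquad\frac{d|\Xi_2|}{dt}\ge\frac{\frac32-C/D}{1+t}.$$
All three are positive for large $D$ and small $\epsilon$. We now fix $D$.

*Step 3: Shooting.* Let $T(q)$ be the first time at which $\Xi\notin\operatorname{int}\mathcal B$, and suppose it is finite for all $q\in\mathcal B$. By Step 2 and continuous dependence, $T$ is continuous. So $q\mapsto\Xi(T(q))$ is a continuous map $\mathcal B\to\mathbb R^9\setminus\{0\}$.

By (5.3), $T=0$ on $\partial\mathcal B$, and there the linear homotopy from this map to the identity avoids $0$. This contradicts Brouwer degree theory. Hence $T(q)=\infty$ for some $q$. For this $q$ the solution is global, and
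$$|\phi|\lesssim\epsilon W,\qquad|a^{(j)}(t)|\lesssim\epsilon\langle t\rangle^{-1/2-j}\quad(j=0,1,2).\tag{5.4}$$
It is embedded, being a small normal graph.

*Step 4: Return to the original frame.* Write the worldline $\{(t,a(t))\}$ in the original coordinates as $\{(\tau,\xi(\tau))\}$. Let $t_\tau\simeq\tau$ be the corresponding value of $t$, and put $\ell=\dot\xi$. The worldline starts at $X=0$, tangent to the axis of $\mathcal C$, so $\xi(0)=\ell(0)=0$. The bounds on $\ell$ and $\dot\ell$ follow from (5.4).

The axis of $\mathcal C_\tau$ is the tangent line to the worldline. So, with $v=\dot a(t_\tau)$,
$$d_\tau(t,y)=d\big(A_v(y-a(t_\tau)-(t-t_\tau)v)\big).\tag{5.5}$$
The leaf $\boldsymbol\Sigma_\tau$ is within bounded distance of the cone $X^0-\tau=|X'-\xi(\tau)|$. By Lorentz invariance of this cone, points of the leaf with $y$ in the tube around $\underline{\mathcal C}$ satisfy
$$|t-t_\tau-r|\lesssim1.\tag{5.6}$$

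The hypersurface $\mathcal M$ is the zero set of $d(y)-u$, with $u$ extended constantly along normals. By (2.2), (5.5) and (5.6), this function is $O(\epsilon)$ close to $d_\tau$ in $C^1$ along the leaf. Also $\partial_hd_\tau(p+hN)=1+O(h)$ for $p\in\Sigma_\tau$. In the coordinates $(p,h)$, therefore, $\mathcal M\cap\boldsymbol\Sigma_\tau$ is a graph $h=\psi(p)$, with $|\psi|\simeq|d_\tau|\lesssim\epsilon$ on it.

It remains to bound $d_\tau$ on $\mathcal M\cap\boldsymbol\Sigma_\tau$ for large $\tau$, where $t\geq0$. Since $d(F+U\nu-a(t))=0$, (5.4) and (5.6) give
$$|d(y-a(t))|\le|\phi|\lesssim\epsilon\langle\tau\rangle^{-2}.$$
The argument of $d$ in (5.5) differs from $y-a(t)$ by a horizontal vector of length
$$\lesssim|v|^2r+|a(t)-a(t_\tau)-(t-t_\tau)v|\lesssim\epsilon\min\big(r,\ r^2\langle\tau\rangle^{-5/2}\big).$$
Now (2.2) gives $|d_\tau|\lesssim\epsilon\langle\tau\rangle^{-2}$. ∎

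### 5.4. Proof of Proposition 5.2

The assumptions, together with (4.1) and (4.5), give for every $k$
$$[U]_k\lesssim\delta\langle t\rangle^{-1/2}r^{-3},\qquad|\dot U|_k\lesssim\delta\langle t\rangle^{-3/2}r^{-3},\qquad|\ddot a|\lesssim\delta\langle t\rangle^{-2}.\tag{5.7}$$
In particular $|u|\lesssim\delta$. Lemma 4.1 and (2.4) give $\mathsf E(0)\lesssim\delta$.

*Step 1: Time derivatives are integrable.* Let $j\ge1$. By (2.4), $\nabla^i\partial_t^ju$ is a smooth function, with bounded derivatives, of the spatial derivatives of $(u,\dot u)$ of order at most $i+j$. This function vanishes on the data $(U_a,0)$ of a static solution. Hence
$$|\nabla^i\partial_t^ju|\lesssim[\phi]_{k_0}+|\dot U|_{k_0}\lesssim\delta\langle t\rangle^{-3/2}\qquad(j\ge1,\ i+j\le k_0).\tag{5.8}$$

*Step 2: Energy.* Let $\partial$ denote spacetime derivatives. The integral of $\mathcal L-\dot u\mathcal L_{\dot u}-1$ is conserved. Its density is comparable to $|\partial u|^2$, up to an error $O(r^{-8}u^2)$. So $\|\partial u\|_{L^2}\lesssim\delta$.

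For $1\le j\le J-1$, apply $\partial_t^j$ to the Euler–Lagrange equation. With spacetime indices $\rho,\sigma$, the function $w=\partial_t^ju$ satisfies
$$\nabla_\rho(A^{\rho\sigma}\partial_\sigma w)+Vw=R_j,\qquad A^{\rho\sigma}=\mathcal L_{u_\rho u_\sigma},\quad V=\nabla_\rho\mathcal L_{uu_\rho}-\mathcal L_{uu}.$$
The tensor $A$ is close to the inverse metric of $\mathcal C$, and $V$ is bounded. By (5.8), $|\partial_tA|+|\partial_tV|\lesssim\delta\langle t\rangle^{-3/2}$.

Each term of $R_j$ is a bounded coefficient times at least two factors $\partial^{\le2}\partial_t^{j_n}u$, where $j_n\ge1$ and $\sum j_n=j$. The factor with the largest $j_n$ has order at most $J$. The others have order at most $J/2+2=k_0$, so (5.8) applies to them. Thus $\|R_j\|_{L^2}\lesssim\delta\langle t\rangle^{-3/2}\mathsf E$. Multiplying by $\dot w$ gives, with spatial indices $i,i'$,
$$\Big|\frac d{dt}\int\big(-A^{00}\dot w^2+A^{ii'}\partial_iw\,\partial_{i'}w-Vw^2\big)\Big|\lesssim\delta\langle t\rangle^{-3/2}\mathsf E^2\le\delta^2\langle t\rangle^{-3/2}.$$
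So $\|\partial\partial_t^ju\|_{L^2}\lesssim\delta+\|\partial_t^ju\|_{L^2}$. By induction, $\|\partial\partial_t^ju\|_{L^2}\lesssim\delta$ for all $j\le J-1$.

To recover spatial derivatives, apply $\|\nabla g\|_{H^{i+1}}\lesssim\|\Delta g\|_{H^i}+\|\nabla g\|_{L^2}$ to $g=\partial_t^ju$ with $i+j\le J-2$. Here
$$\Delta g=\partial_t^{j+2}u-12r^{-8}g-\partial_t^j\mathcal N .$$
The form of $\mathcal N$, Sobolev embedding and $r^{-4}\in L^2$ give $\|\partial_t^j\mathcal N\|_{H^i}\lesssim\mathsf E^2\le\delta$. Induction on $i$ now yields $\mathsf E\lesssim\delta$.

*Step 3: The source.* Suppose $\Psi:=[\phi]_{k+2}\lesssim\delta W^\vartheta$, where $\frac89\le\vartheta\le1$. We estimate the three brackets of (4.7) in $|\cdot|_k$, using (5.7).

- By (2.4), the first is $\lesssim\Psi^3+r^{-4}\Psi^2+\delta\langle t\rangle^{-1/2}r^{-6}\Psi$.
- Since $\mathcal N$ is even in $\dot u$, the second is $\lesssim r^{-6}|\dot a|^2$.
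- The third equals $(\partial_aU_a-e)\cdot\ddot a+\partial_a^2U_a(\dot a,\dot a)$. By (4.1) it is $\lesssim r^{-4}(|a||\ddot a|+|\dot a|^2)$.

With (2.1), these give
$$|f|_k\lesssim\delta^2\big(W^{8/3}+r^{-4}\langle t\rangle^{-1/2-2\vartheta}\big).\tag{5.9}$$

*Step 4: Two applications of Proposition 5.1.* By (5.2), estimate (5.9) holds with $\vartheta=1$ and $k=m$. With (4.8), this gives the bound on $\dot\alpha-\mu\alpha$. Moreover the data, the source and $\alpha$ satisfy the hypotheses of Proposition 5.1 with $k=0$ and $\beta=\frac52$, up to a factor $C\epsilon$. So $|\ddot a|\lesssim\epsilon\langle t\rangle^{-5/2}$.

Next, Step 2 and Sobolev embedding give $[\phi]_{J-4}\lesssim\delta$. Interpolate this with (5.2) on unit balls. Since $(m+2)/(J-4-k_0)=\frac19$, we obtain
$$[\phi]_{k_0+m+2}\lesssim\delta W^{8/9}.$$
So (5.9) holds with $\vartheta=\frac89$ and $k=k_0+m$. As $\frac12+\frac{16}9>2$, Proposition 5.1 with $\beta=2$ gives $[\phi]_{k_0}\lesssim\epsilon W$. ∎

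## 6. Late time tails and proof of Proposition 5.1

### 6.1. The flat wave equation

On $\mathbb R^4$ put $r=\max(1,|x|)$ and $P_0=\partial_t^2-\Delta_0$. Let $G_0(t)g$ be the free wave with data $(0,g)$. A free wave with data supported in the unit ball vanishes for $|x|>t+1$ and satisfies
$$|w|\lesssim\|w[0]\|_{C^3}\,K,\qquad K(t,x)=\langle t+|x|\rangle^{-3/2}\langle t-|x|\rangle^{-3/2}\,\mathbf 1_{|x|\le t+2}.\tag{6.1}$$
This is classical; compare [Ch]. Under the Penrose map, $\langle t+|x|\rangle^{3/2}\langle t-|x|\rangle^{3/2}w$ solves the conformal wave equation on a bounded time interval of $\mathbb R\times\mathbb S^4$. There the $H^3$ energy estimate bounds it. The bound (6.1) also applies to derivatives of $w$.

**Lemma 6.1.** *There is an absolute $m_0$ such that the following hold for all $k$ and $t\ge0$.*

(a) *If $P_0w=0$ and $\|w[0]\|_{\mathcal S_{k+m_0}}\le1$, then $|w|\lesssim W$, and $|\partial^jw|\lesssim W_1$ for $1\le j\le k$.*

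(b) *If $|g|_{k+m_0}\le r^{-4}$, then $|\partial^jG_0(t)g|\lesssim W_1$ for $0\leq j\le k$.*

(c) *If $w[0]=0$ and $|P_0w|_{k+m_0}\le W^{8/3}$, then $[w]_k\lesssim W_1$.*

*Proof.* Put $R=|x|$, $\Theta=\langle t+R\rangle$ and $q=\langle t-R\rangle$, so that $W_1\simeq \Theta^{-3/2}q^{-1}\ge \Theta^{-5/2}$.

For (a), split the data into dyadic pieces at radii $\lambda\ge1$ and rescale (6.1). This gives
$$|\partial^jw|\lesssim \Theta^{-3/2}\sum_\lambda\lambda^{1-j}(\lambda+q)^{-3/2}.$$
The sum is $O(q^{-1/2})$ for $j=0$ and $O(q^{-1})$ for $j\ge1$.

A partition of unity at unit scale reduces (b) and (c) to
$$K(t)*r^{-4}\lesssim W_1,\qquad\int_0^tK(t-\sigma)*W^{8/3}(\sigma)\,d\sigma\lesssim W_1 ,$$
where $*$ is convolution in space. We may assume $\Theta$ is large. We use $\|K(t)\|_{L^1}\lesssim\langle t\rangle^{3/2}$ and, for radial $h\ge0$,
$$K(t)*h\,(x)\lesssim\frac1{R\langle t\rangle^{1/2}}\iint_{|\rho-\lambda|\le R}\langle t-\rho\rangle^{-3/2}\lambda^2h(\lambda)\,d\rho\,d\lambda.\tag{6.2}$$
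To see (6.2), let $\lambda=|y|$ and $\rho=|x-y|$, and let $\theta$ be the angle between $x$ and $y$. Then $\sin^2\theta\,d\theta\le\sin\theta\,d\theta=\rho\,d\rho/(R\lambda)$.

*The region $\sigma+\lambda\le q/2$* (with $\sigma=0$ in (b)). Here the kernel is $O(\Theta^{-3/2}q^{-3/2})$, and either source has integral $O(\log(1+q))$. The contribution is $O(W_1)$.

*The remaining region in (b).* If $q\ge \Theta/10$, it contributes $\lesssim q^{-4}\|K(t)\|_{L^1}\lesssim \Theta^{-5/2}$. Otherwise $R\simeq t\simeq \Theta$, and (6.2) gives $\Theta^{-3/2}\int_{q/2}^\infty\lambda^{-2}d\lambda\lesssim W_1$.

*The remaining region in (c).* Here $\lambda^2W^{8/3}\lesssim(q+\sigma)^{-2}\langle\sigma-\lambda\rangle^{-4/3}$. If $R\ge t/4$, then $R\simeq \Theta$, and (6.2) gives
$$\Theta^{-1}\int_0^t\langle t-\sigma\rangle^{-1/2}(q+\sigma)^{-2}d\sigma\lesssim \Theta^{-3/2}q^{-1}.$$
We used that one of $\langle t-\sigma\rangle$ and $q+\sigma$ is always $\gtrsim \Theta$.

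If $R\le t/4$, then $q\simeq t\simeq \Theta$. For $\sigma\le3t/4$, use (6.2) and integrate in the independent variables $\rho-\lambda$, $\sigma-\lambda$ and $\sigma+\rho$. The first integration cancels $R^{-1}$ and the other two converge, leaving $\Theta^{-5/2}$. For $\sigma\ge3t/4$, the support of $K$ forces $\lambda\le t/2+2$. Then $W^{8/3}\lesssim \Theta^{-16/3}$, and the $L^1$ bound on $K$ gives $\Theta^{5/2-16/3}\le \Theta^{-5/2}$. ∎

We will also need
$$\int_0^\infty W\,dt\lesssim r^{-1},\qquad\int_0^tW(t-\sigma,r)\langle\sigma\rangle^{-2}d\sigma\lesssim W(t,r).\tag{6.3}$$
The first bound is a direct computation. For the second, use $W(t-\sigma,r)\lesssim\langle\sigma\rangle^{1/2}W(t,r)$ when $\sigma\le\langle t+r\rangle/2$. For larger $\sigma$, use the first bound and $\langle t+r\rangle^{-2}\le W$.

### 6.2. Comparing the catenoid with its ends

From now on, flat space means two copies of $\mathbb R^4$, one for each end. Let $\chi(r)$ be smooth, with $\chi=0$ for $r\le2$ and $\chi=1$ for $r\ge3$. Multiplication by $\chi$ carries functions from $\underline{\mathcal C}$ to flat space and back.

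On either space, define norms for sources and for solutions by
$$\|g+c\cdot e\|_{\mathcal X_k}=\sup r^4|g|_k+|c|,\qquad\|g\|_{\mathcal Y_k}=\sup r^{-2}|g|_k .$$
Here $c$ is a constant vector, and on flat space $e$ stands for $\chi e$. Let $\mathcal X$ and $\mathcal Y$ be the spaces where these norms are finite for all $k$. Then $\mathcal X\subset H^\infty\subset\mathcal Y$.

We say that a family of operators $\mathcal T$ *is $O(h)$ from $\mathcal X$ to $\mathcal Y$* if there is an integer $n$ such that
$$\|\mathcal Tg\|_{\mathcal Y_k}\le C_k\,h\,\|g\|_{\mathcal X_{k+n}}\quad\text{for all }k.$$
The same convention applies to other pairs of spaces, and *bounded* means $O(1)$. Only finitely many such estimates will be composed, so the total loss of derivatives is an absolute constant.

Let $w^\perp$ denote $w$ minus its spherical mean. Then $|w^\perp|\lesssim r\sup|\nabla w|$, with the supremum taken over the sphere. By (2.1), the wave in Lemma 6.1(a) therefore has $w^\perp$ of size $\langle t\rangle^{-5/2}$ in $\mathcal Y$. Since $\chi e\in S^{-3}$ has spherical mean zero, parts (a) and (b) give
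$$|\partial_t^jG_0(t)g|_k\lesssim W\|g\|_{\mathcal X_{k+j+m_0}},\qquad\partial_t^jG_0(t)=O(\langle t\rangle^{-5/2}):\mathcal X\to\mathcal Y.\tag{6.4}$$

Using $\Pi\chi=0$, we compute the errors made in passing between the two spaces:
$$\begin{aligned}B&:=P_0\chi-\chi P=\chi L-\Delta_0\chi-(1+\partial_t)\chi\Pi=:B_0+B_1\partial_t,\\ \tilde B&:=\chi P_0-P\chi=L\chi-\chi\Delta_0 .\end{aligned}\tag{6.5}$$
The coefficients of $L-\Delta_0$ are $O(r^{-6})$. So $B_0$, $B_1$ and $\tilde B$ are bounded from $\mathcal Y$ to $\mathcal X$. The same is true of $\Pi$ and of multiplication by $1-\chi^2$.

Let $\mathbb P$ be the orthogonal projection onto $\varphi_\mu^\perp$. It commutes with $P$, and it is bounded on $\mathcal X$ and on $\mathcal Y$. Let $G(t)g$ be the solution of $P\phi=0$ with data $(0,\mathbb Pg)$. Its Laplace transform is
$$\hat G(z)=\Big(1-\frac{1+z}{z^2+z+1}\Pi\Big)(z^2-L)^{-1}\mathbb P,\qquad\operatorname{Re}z>0.\tag{6.6}$$
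Indeed, write $P(z)$ and $B(z)$ for the operators with $\partial_t$ replaced by $z$. Then $\Pi^2=\Pi$ and $L\Pi=0$ give $P(z)\hat G(z)=\mathbb P$. The first factor in (6.6) is invertible, so also $\hat G(z)P(z)=\mathbb P$ on $H^\infty$. That factor is the identity minus convolution with an exponentially decaying kernel. By Lemma 3.1, $G$ and $\dot G$ therefore grow at most linearly on each $H^k$, which justifies the transform.

**Lemma 6.2.** *There is $c_0>0$ such that $\hat G(z)=O(\langle z\rangle^{-2}):\mathcal X\to\mathcal Y$ for $0<\operatorname{Re}z\le c_0$.*

*Proof. Step 1: Small $z$.* We claim that for some $z_0>0$,
$$\|w\|_{\mathcal Y_0}\lesssim\|P(z)w\|_{\mathcal X_{m_0+1}}\qquad(w\in H^\infty,\ \operatorname{Re}z>0,\ |z|\le z_0).$$
Otherwise there are $z_n\to0$ and $w_n$ with $\|w_n\|_{\mathcal Y_0}=1$ and $g_n=P(z_n)w_n\to0$ in $\mathcal X_{m_0+1}$. Elliptic estimates on unit balls bound $w_n$ in $\mathcal Y_{m_0+2}$. Now
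$$\chi w_n=\hat G_0(z_n)\big(\chi g_n+B(z_n)w_n\big),$$
so (6.4) and (6.3) give $|w_n|\lesssim r^{-1}$. A subsequence therefore converges, in $\mathcal Y_0$ and locally in $C^2$, to some $w\ne0$ with $|w|\lesssim r^{-1}$ and $Lw=\Pi w$.

Pair this equation with $e_j$ cut off at radius $R$. Since $Le_j=0$, the left side is $O(R^{-2})$. Letting $R\to\infty$ gives $\langle\Pi w,e_j\rangle=0$ for all $j$. So $\Pi w=0$ and $Lw=0$. By Lemma 3.1, $w=\Pi w=0$, a contradiction.

The claim and elliptic estimates prove the lemma for $|z|\le z_0$.

*Step 2: The other $z$.* Take $c_0=z_0/2$ and $|z|\ge z_0$. We have $(z^2-L)^{-1}e_j=z^{-2}e_j$. If $|g|_{k+4}\le r^{-4}$, then $r^{3/2}L^ig$ is bounded in $L^2$ for $2i\le k+4$. Apply Lemma 3.2 to each $L^ig$, and then use elliptic and Sobolev estimates on unit balls. This gives
$$|(z^2-L)^{-1}g|_k\lesssim\langle z\rangle^2r^{3/2}.$$
By (6.6), $\hat G=O(\langle z\rangle^2)$. Finally, $L$ and $\Pi$ are bounded on $\mathcal X$, and
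$$z^2\hat G=\mathbb P+\hat G\,\big(L-(1+z)\Pi\big).$$
Four uses of this identity improve the bound to $O(\langle z\rangle^{-2})$. ∎

### 6.3. Local decay

**Lemma 6.3.** *Both $G(t)$ and $\dot G(t)$ are $O(\langle t\rangle^{-5/2})$ from $\mathcal X$ to $\mathcal Y$.*

*Proof.* From (6.5) we obtain, on $H^\infty$,
$$\chi\hat G=\hat G_0\big(\chi\mathbb P+B(z)\hat G\big),\qquad\hat G\chi=\big(\mathbb P\chi+\hat G\tilde B\big)\hat G_0.\tag{6.7}$$
Differentiating the resolvents in $z$ gives $\widehat{tG}=\hat G(2z+\Pi)\hat G$ and $\widehat{tG_0}=2z\hat G_0^2$. Split $2z=2z(1-\chi^2)+2z\chi^2$ and insert (6.7):
$$\widehat{tG}=\hat G\big(2z(1-\chi^2)+\Pi\big)\hat G+\big(\mathbb P\chi+\hat G\tilde B\big)\,\widehat{tG_0}\,\big(\chi\mathbb P+B(z)\hat G\big).\tag{6.8}$$
Every operator standing between two propagators here maps $\mathcal Y$ to $\mathcal X$.

By (6.4), $tG_0$ and its time derivatives are $O(\langle t\rangle^{-3/2})$. Also $tG_0$ vanishes to second order at $t=0$. Three integrations by parts give $\widehat{tG_0}=O(\langle z\rangle^{-3})$. By Lemma 6.2 and (6.8), $\widehat{tG}=O(\langle z\rangle^{-3})$ for $0<\operatorname{Re}z\le c_0$.

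Invert the Laplace transform on $\operatorname{Re}z=c$ and let $c\to0$. This shows that $tG$ and $\partial_t(tG)$ are $O(1)$. Together with the $H^k$ bounds for $t\le1$, we get $G,\dot G=O(\langle t\rangle^{-1})$.

Now read (6.8) in the time domain. With $*$ denoting convolution in time and $\boldsymbol\delta$ the Dirac mass,
$$tG=G*\big(2(1-\chi^2)\dot G+\Pi G\big)+\big(\mathbb P\chi\boldsymbol\delta+G\tilde B\big)*(tG_0)*\big(\chi\mathbb P\boldsymbol\delta+B_0G+B_1\dot G\big).$$
A time derivative can be placed on the first $G$ in the first term, and on $tG_0$ in the second, since both vanish at $t=0$. So if $G,\dot G=O(h(t))$, then
$$tG,\ \partial_t(tG)=O\Big(h*h+(\boldsymbol\delta+h)*\langle t\rangle^{-3/2}*(\boldsymbol\delta+h)\Big).$$
For $h=\langle t\rangle^{-1}$ the right side is $O(\langle t\rangle^{-1}\log(2+t))$, so $G,\dot G=O(\langle t\rangle^{-3/2})$. For $h=\langle t\rangle^{-3/2}$ it is $O(\langle t\rangle^{-3/2})$, which proves the lemma. ∎

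### 6.4. Proof of Proposition 5.1

Write $g=O_{\mathcal X}(h)$ if $\|g\|_{\mathcal X_{k+m-n}}\lesssim h$ for an absolute $n$, and similarly for $\mathcal Y$. The loss $n$ grows by a fixed amount at each of finitely many steps. We take $m$ larger than the total loss.

*Step 1: The flat part.* Let $w$ solve $P_0w=\chi f$ with $w[0]=\chi\phi[0]$. Use the bound on $f$ in the kernel estimates of Lemma 6.1. The Duhamel part of $w$, its time derivative, and their spatial derivatives are then bounded by a constant times
$$W_1+\int_0^tW_1(t-\sigma,r)\langle\sigma\rangle^{-\beta}d\sigma\lesssim\min\big(W,\ r\langle t\rangle^{-\beta}\big).$$
Here we used (2.1), (6.3) and $2\le\beta\le\frac52$. Adding the free part, which Lemma 6.1(a) controls, we get
$$[w]_k\lesssim W,\qquad w,\dot w=O_{\mathcal Y}(\langle t\rangle^{-2}),\qquad w^\perp=O_{\mathcal Y}(\langle t\rangle^{-\beta}).$$

*Step 2: Local decay.* The difference $\phi-\chi w$ has compactly supported data, and by (6.5),
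$$P(\phi-\chi w)=(1-\chi^2)f+\tilde Bw .$$
Subtract from it $(1-\chi^2)(\phi(0)+t\dot\phi(0))$ times a compactly supported cutoff in $t$ that equals $1$ near $t=0$. The subtracted function satisfies all the desired bounds. What remains is a function $\tilde\phi$ with zero data, whose source $g=P\tilde\phi$ satisfies
$$g=O_{\mathcal X}(\langle t\rangle^{-2}),\qquad g^\perp=O_{\mathcal X}(\langle t\rangle^{-\beta}).$$
Our operators commute with spherical averaging, and $\Pi$ annihilates radial functions. So Duhamel's formula gives
$$\mathbb P\tilde\phi=G*g,\qquad\Pi\tilde\phi=\Pi\,(G*g^\perp),$$
and the same formulas with $\dot G$ give the time derivatives. Lemma 6.3 and $\Pi\chi=0$ now yield
$$|\langle\phi+\dot\phi,Z_j\rangle|\lesssim\langle t\rangle^{-\beta},\qquad\mathbb P\phi,\ \mathbb P\dot\phi=O_{\mathcal Y}(\langle t\rangle^{-2}).$$
The remaining coefficient $c=\langle\phi,\varphi_\mu\rangle$ satisfies $|\dot c+\mu c|\le\langle t\rangle^{-2}$ by hypothesis. So $|c|+|\dot c|\lesssim\langle t\rangle^{-2}$, and hence $\phi,\dot\phi=O_{\mathcal Y}(\langle t\rangle^{-2})$. This proves $[\phi]_k\lesssim W$ for $r\le3$.

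*Step 3: The ends.* The function $\chi\phi-w$ has zero data, and
$$P_0(\chi\phi-w)=B\phi=O_{\mathcal X}(\langle t\rangle^{-2}).$$
By (6.4) and (6.3), $[\chi\phi-w]_k\lesssim W$. With Step 1, this proves $[\phi]_k\lesssim W$ for $r\ge3$. ∎
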